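\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\e}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\de}{\partial}

\begin{document}

\title[Singular positive mass theorem by global smoothing]{Singular positive mass theorem with arbitrary ends by global smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the positive mass theorem of Chu-Lee-Zhu for $W^{1,p}_{\loc}$ metrics, $n<p\leq\infty$, with arbitrary ends and a non-compact singular set. One mollification and one linear equation reduce it to the known smooth case. The point is that the conformal factor can be kept uniformly close to $1$ on the whole manifold, whatever the geometry of the other ends. The same estimate leads to rigidity, without the bounded geometry assumption previously needed for $p=\infty$.
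\end{abstract}

\maketitle

\section{Introduction}

The positive mass theorem of Schoen-Yau \cite{SY} and Witten \cite{Witten} states that nonnegative scalar curvature forces an asymptotically flat manifold to have nonnegative mass, and that only the Euclidean space has mass zero. It is now known that a single asymptotically flat end suffices, the other ends being merely complete. In dimensions up to seven this is due to Lesourd-Unger-Yau \cite{LUY} for Schwarzschild asymptotics, and to Lee-Lesourd-Unger \cite{LLU} and Zhu \cite{Zhu} for more general ones.

A second line of work lowers the regularity of the metric. Miao \cite{Miao} treated corners along a hypersurface by smoothing the metric and then restoring nonnegative scalar curvature with a conformal change. Sobolev metrics with a small compact singular set were studied by Lee \cite{Lee}, Shi-Tam \cite{ST} and Jiang-Sheng-Zhang \cite{JSZ}. Metrics with nonnegative distributional scalar curvature were studied by Lee-LeFloch \cite{LL} on spin manifolds, and recently by Hafemann \cite{Hafemann} and Lee-Litzinger-Simon \cite{LLS} without the spin condition. None of these results allows arbitrary ends. The two lines were joined by Chu-Lee-Zhu \cite{CLZ}, whose singular set may run out along the arbitrary ends. Our purpose is to give a short proof of their theorem. Throughout, manifolds are connected, orientable and without boundary, and $n\geq3$.

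\begin{defn}
Let $g$ be a complete $C^0$ metric on $M^n$ and $\E$ be an end of $M$. We call $(M,g,\E)$ an asymptotically flat manifold with $C^0$ arbitrary ends if $\E$ is diffeomorphic to $\{x\in\mathbb R^n:r=|x|>1\}$, the metric $g$ is smooth on $\E$, its scalar curvature $R(g)$ is integrable on $\E$, and for some $\sigma>\frac{n-2}{2}$,
\[
|g_{ij}-\delta_{ij}|+r|\de g_{ij}|+r^2|\de^2g_{ij}|=O(r^{-\sigma}).
\]
Its ADM mass is
\[
m(M,g,\E)=\frac{1}{2(n-1)|\mathbb S^{n-1}|}\lim_{s\to\infty}\int_{\{r=s\}}(\de_jg_{ij}-\de_ig_{jj})\frac{x^i}{r}\,dA .
\]
\end{defn}

Only large values of $r$ matter here, so we shrink $\E$ when convenient. The theorem to be proved is the following.

\begin{thm}[{\cite[Theorem 1.1]{CLZ}}]\label{thm:main}
Let $(M^n,g,\E)$, $3\leq n\leq7$, be an asymptotically flat manifold with $C^0$ arbitrary ends, and let $S\subset M-\E$ be a closed, possibly unbounded, subset of $M$. Suppose that
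\begin{enumerate}
\item[(i)] $g\in W^{1,p}_{\loc}(M)\cap C^\infty(M-S)$, where either $n<p<\infty$ and $\mathcal H^{n-\frac{p}{p-1}}_{\loc}(S)<\infty$, or $p=\infty$ and $\mathcal H^{n-1}(S)=0$;
\item[(ii)] $R(g)\geq0$ on $M-S$.
\end{enumerate}
Then $m(M,g,\E)\geq0$.
\end{thm}

The method also settles the equality case. For $p=\infty$, this was obtained in \cite[Theorem 1.2]{CLZ} under global bounds relative to a metric of bounded geometry, an assumption which the authors expected to be removable.

\begin{thm}\label{thm:rigid}
If $m(M,g,\E)=0$ in Theorem \ref{thm:main}, then $g=\Psi^*g_{\mathrm{euc}}$ for a diffeomorphism $\Psi:M\to\mathbb R^n$ which is $C^{1,\alpha}_{\loc}$ for some $\alpha\in(0,1)$ and smooth on $M-S$. In particular, $(M,g)$ and $\mathbb R^n$ are isometric metric spaces.
\end{thm}

Apart from textbook material, the only result we use without proof is the earlier theorem for smooth metrics.

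\begin{thm}[Lee-Lesourd-Unger {\cite[Theorem 1.5]{LLU}}]\label{thm:smooth}
On a smooth complete Riemannian manifold of dimension $3\leq n\leq7$ with nonnegative scalar curvature, every asymptotically flat end has nonnegative ADM mass.
\end{thm}

The difficulty in Theorem \ref{thm:main} is the reduction to this smooth case. As explained in \cite{CLZ}, Miao's scheme meets two obstacles when $S$ is unbounded. There is no global Sobolev inequality with which to solve the conformal equation, and a solution might decay along the other ends and destroy completeness. Chu-Lee-Zhu therefore follow another route. They prove a density theorem for singular metrics, compactify the end by Lohkamp's method, and smooth the metric on a compact piece at the cost of a warped circle factor. They conclude with a new shielding version of the Geroch conjecture for stabilized scalar curvature, proved with $\mu$-bubbles. To our knowledge this has remained the only proof.

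We remove the two obstacles instead. After that none of these steps is needed, and minimal hypersurfaces enter only through Theorem \ref{thm:smooth}. The end $\E$ alone gives a global Sobolev inequality with respect to some \emph{finite} measure $\nu$. With this measure $M$ behaves like a bounded domain, and Stampacchia's truncation method \cite{Stampacchia} shows that a potential which is small in $W^{-1,q}(\nu)$, $q>n$, produces a conformal factor uniformly close to $1$. We have no control on how fast the density of $\nu$ decays. This does no harm, because the mollification scale can be chosen separately in each chart, as in the theorem of Meyers-Serrin \cite{MS}. We mollify both the metric and its scalar curvature, and take as potential the difference between the curvature of the mollified metric and the mollified curvature.

Several of the ingredients have precedents. Uniform bounds for conformal factors were obtained in \cite{LLU} by the maximum principle, for potentials that vanish far out on the other ends. In the absence of arbitrary ends, curvature errors that are small only in a weak norm are corrected conformally in \cite{Maxwell,JSZ}, and the two mollifications are compared in \cite{Hafemann} by a commutator estimate, which we do not need.

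\medskip

Section 2 contains the estimate for the conformal factor. Theorem \ref{thm:main} is proved in Section 3, and Theorem \ref{thm:rigid} in Section 4.

\section{A uniform estimate for the conformal factor}

In this section $(M^n,g,\E)$ is any asymptotically flat manifold with $C^0$ arbitrary ends. We fix $q\in(n,\infty)$ and write
\[
q'=\frac{q}{q-1},\qquad 2^*=\frac{2n}{n-2},\qquad a=\frac{4(n-1)}{n-2},\qquad \E_s=\{x\in\E:r\geq s\}.
\]
We work in the space
\[
H=\{\phi\in W^{1,2}_{\loc}(M):\nabla\phi\in L^2(M,g),\ \phi\in L^{2^*}(\E_2)\}
\]
with the norm $\|\phi\|_H=\|\nabla\phi\|_{L^2(M,g)}$. Its elements need not decay on the other ends. The first lemma is a weighted form of \cite[Lemma 3.1]{SY}.

\begin{lma}\label{lem:sob}
The space $H$ is a Hilbert space. There is a continuous function $w:M\to(0,1]$ such that the measure $d\nu=w\,d\mu_g$ satisfies $\nu(M)\leq1$ and
\begin{equation}\label{eq:sob}
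\|\phi\|_{L^{2^*}(\nu)}\leq\|\phi\|_H\quad\text{for all }\phi\in H.
\end{equation}
\end{lma}

\begin{proof}
Let $\bar\phi$ be the mean of $\phi$ on the annulus $A=\{2<r<3\}$, and let $\theta$ be a smooth function on $\mathbb R^n$ equal to $0$ for $r\leq2$ and to $1$ for $r\geq3$. The function $\bar\phi+\theta(\phi-\bar\phi)$ lies in $L^{2^*}(\mathbb R^n)$. By the Poincar\'e inequality on $A$, its gradient has $L^2$ norm at most $C\|\phi\|_H$. The Euclidean Sobolev inequality therefore gives
\[
|\bar\phi|+\|\phi\|_{L^{2^*}(\E_3)}\leq C\|\phi\|_H .
\]
Given a compact set $K\subset M$, we apply the Sobolev-Poincar\'e inequality to $\phi-\bar\phi$ on a connected smooth precompact domain containing $K\cup A$, and obtain
\[
\|\phi\|_{L^{2^*}(K\cup\E_2)}\leq C_K\|\phi\|_H .
\]
It follows that $\|\cdot\|_H$ is a complete norm. Now let $\{\eta_j\}_{j\geq1}$ be a locally finite partition of unity with compact supports. By the last inequality there are $c_j\in(0,1]$ such that $c_j\int\eta_j\,d\mu_g\leq2^{-j}$ and $c_j\int\eta_j|\phi|^{2^*}d\mu_g\leq2^{-j}\|\phi\|_H^{2^*}$ for all $\phi\in H$. Take $w=\sum_jc_j\eta_j$.
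\end{proof}

Let $W$ be the space of functions $\psi\in W^{1,q'}_{\loc}(M)$ for which
\[
\|\psi\|_W=\|\psi\|_{L^{q'}(\nu)}+\|\nabla\psi\|_{L^{q'}(\nu)}
\]
is finite, and let $W^*$ be its dual. Since $\nu(M)\leq1$, $w\leq1$ and $\frac12+\frac1{2^*}<\frac1{q'}$, H\"older's inequality and \eqref{eq:sob} give, for $\phi,\psi\in H$,
\begin{equation}\label{eq:holder}
\|\phi\psi\|_W\leq3\|\phi\|_H\|\psi\|_H,\qquad
\|\phi\|_W\leq2\|\phi\|_H\,\nu(\{\phi\neq0\})^{\frac12-\frac1q}.
\end{equation}
We can now solve the equation $-a\Delta u+Tu=0$ for small $T\in W^*$.

\begin{prop}[Conformal factor]\label{prop:conf}
For each $r_0\geq3$ there are $\e_0,C>0$ with the following property. Let $\gamma$ be a continuous metric with $\frac12g\leq\gamma\leq2g$ on $M$ and $\gamma=g$ on $\E_{r_0}$. Let $T\in W^*$ satisfy $\|T\|_{W^*}\leq\e\leq\e_0$, and suppose that $T(\psi)=0$ whenever $\psi$ vanishes outside $\E_{r_0}$. Then there is $u\in1+H$ such that
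\begin{equation}\label{eq:weak}
a\int_M\langle du,d\phi\rangle_\gamma\,d\mu_\gamma+T(u\phi)=0\quad\text{for all }\phi\in H,
\end{equation}
and $\|u-1\|_{L^\infty(M)}\leq C\e\leq\frac12$. Moreover, the end $\E$ is asymptotically flat for $\tilde g=u^{\frac4{n-2}}\gamma$, and the difference
\begin{equation}\label{eq:mass}
m(M,\tilde g,\E)-m(M,g,\E)=\frac{-a}{2(n-1)|\mathbb S^{n-1}|}\lim_{s\to\infty}\int_{\{r=s\}}\de_ru\,dA
\end{equation}
has absolute value at most $C\e$.
\end{prop}

\begin{proof}
All constants below are independent of $\gamma$, $T$ and $\e$.

\medskip\noindent
{\bf Step 1.} \emph{Existence.} By \eqref{eq:holder}, $T$ is a bounded functional on $H$, and the symmetric form
\[
B(\phi,\psi)=a\int_M\langle d\phi,d\psi\rangle_\gamma\,d\mu_\gamma+T(\phi\psi)
\]
is bounded on $H$ and satisfies $B(\phi,\phi)\geq c\|\phi\|_H^2$ with $c>0$ if $\e_0$ is small. Hence there is $v\in H$ with $B(v,\phi)=-T(\phi)$ for all $\phi\in H$. This is \eqref{eq:weak} for $u=1+v$.

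\medskip\noindent
{\bf Step 2.} \emph{The uniform bound.} Fix a sign $\pm$, and for $0\leq k\leq1$ put
\[
\phi_k=(\pm v-k)_+\in H,\qquad z(k)=\nu(\{\pm v>k\})^{1/2^*}\leq1.
\]
Since $\pm u\phi_k=\phi_k^2+(k\pm1)\phi_k$, testing \eqref{eq:weak} with $\pm\phi_k$ and using \eqref{eq:holder} gives
\[
c\|\phi_k\|_H^2\leq B(\phi_k,\phi_k)=-(k\pm1)T(\phi_k)\leq4\e\|\phi_k\|_H\,z(k)^\beta,
\]
where $\beta=2^*(\frac12-\frac1q)$. Note that $\beta>1$ because $q>n$. With $C_1=4/c$, inequality \eqref{eq:sob} now yields
\[
(l-k)z(l)\leq\|\phi_k\|_{L^{2^*}(\nu)}\leq C_1\e\,z(k)^\beta\quad\text{for }0\leq k<l\leq1.
\]
Set $\lambda=2^{1/(\beta-1)}$, $d=2\lambda C_1\e$ and $k_j=(1-2^{-j})d$. We may assume $d\leq1$. Then $z(k_j)\leq\lambda^{-j}$ for all $j\geq0$ by induction, since
\[
z(k_{j+1})\leq2^{j+1}d^{-1}C_1\e\,\lambda^{-j\beta}=\lambda^{-j-1}.
\]
Thus $z(d)=0$. As $w>0$ and the sign was arbitrary, $|v|\leq d$ almost everywhere on $M$.

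\medskip\noindent
{\bf Step 3.} \emph{The end $\E$.} On $\{r>r_0\}$ the function $v$ is $g$-harmonic and belongs to $L^{2^*}$. By interior estimates it is smooth there and tends to $0$ as $r\to\infty$. Since $\sigma>\frac12$, the positive function $b=r^{2-n}-r^{\frac32-n}$ satisfies
\[
\Delta_gb=-\tfrac{2n-3}{4}\,r^{-n-\frac12}+O(r^{-n-\sigma})<0
\]
on $\E_{r_1}$ for some fixed $r_1>r_0$. Step 2 and the maximum principle give $|v|\leq C\e b$ on $\E_{r_1}$. Schauder estimates on rescaled annuli then give
\begin{equation}\label{eq:decay}
|v|+r|\de v|+r^2|\de^2v|\leq C\e\,r^{2-n}\quad\text{on }\E_{2r_1}.
\end{equation}
On this region $R(\tilde g)=u^{-\frac4{n-2}}R(g)$ is integrable, so $\tilde g$ is asymptotically flat of order $\min\{\sigma,n-2\}$. Finally,
\[
\de_j\tilde g_{ij}-\de_i\tilde g_{jj}=\de_jg_{ij}-\de_ig_{jj}-a\,\de_iu+o(r^{1-n}).
\]
This gives \eqref{eq:mass}, and \eqref{eq:decay} bounds its right hand side by $C\e$.
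\end{proof}

\section{Positive mass theorem: reduction to smooth metrics}

We first recall the distributional scalar curvature of \cite{LL}. Fix a smooth background metric $h$. The scalar curvature of a smooth metric $\gamma$ is linear in the second derivatives of $\gamma$, so that
\[
R(\gamma)\,d\mu_\gamma=(-\Div_hV_\gamma+F_\gamma)\,d\mu_h .
\]
Here the vector field $V_\gamma$ is linear in $\nabla^h\gamma$, the function $F_\gamma$ is a polynomial of degree two in $\nabla^h\gamma$, and the coefficients of both are smooth functions of $(x,\gamma(x))$. For a metric $\gamma\in W^{1,q}_{\loc}$ with $n<q<\infty$, one defines
\begin{equation}\label{eq:dist}
R_\gamma(\vp)=\int_M\big(d\vp(V_\gamma)+F_\gamma\vp\big)\,d\mu_h,\qquad\vp\in C_c^\infty(M).
\end{equation}
We write $R_\gamma\geq0$ if $R_\gamma(\vp)\geq0$ for all $\vp\geq0$. Since $W^{1,q}_{\loc}\subset C^0$, the pair $(V_\gamma,F_\gamma)\in L^q_{\loc}\times L^{q/2}_{\loc}$ depends continuously on $\gamma\in W^{1,q}_{\loc}$. Together with the embedding $W^{1,q'}_{\loc}\subset L^{q/(q-2)}_{\loc}$, this shows that
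\begin{equation}\label{eq:cont}
\gamma\mapsto R_\gamma\ \text{ is continuous from }W^{1,q}_{\loc}\text{ to }W^{-1,q}_{\loc}.
\end{equation}

The size of $S$ is used only in the next lemma. Its proof is the cutoff argument of \cite[Lemma 2.7]{JSZ}.

\begin{lma}\label{lem:remove}
Let $p$ and $S$ be as in Theorem \ref{thm:main}, and let
\[
L(\vp)=\int_M\big(d\vp(X)+f\vp\big)\,d\mu_h,\qquad X\in L^p_{\loc},\quad f\in L^1_{\loc}.
\]
If $L(\vp)\geq0$ for all Lipschitz $\vp\geq0$ with compact support in $M-S$, then $L(\vp)\geq0$ for all nonnegative $\vp\in C_c^\infty(M)$.
\end{lma}

\begin{proof}
We may assume that $\vp$ is supported in a chart. Let $p'$ be the exponent conjugate to $p$. For small $\delta>0$, cover the compact set $S\cap\supp\vp$ by finitely many open coordinate balls $B(x_j,r_j)$ with $r_j\leq\delta$. By the assumption on $S$, we can arrange that $\Sigma_\delta=\sum_jr_j^{n-p'}$ stays bounded as $\delta\to0$, and tends to $0$ if $p=\infty$. The Lipschitz function
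\[
\zeta=\max_j\,\min\big\{1,\,(2-|x-x_j|/r_j)_+\big\}
\]
equals $1$ near $S\cap\supp\vp$, so $L(\vp)\geq L(\zeta\vp)$. We have $\int|\de\zeta|^{p'}dx\leq C\Sigma_\delta$, and the support $Z_\delta$ of $\zeta$ has volume at most $C\delta^{p'}\Sigma_\delta$, which tends to $0$. Therefore
\[
|L(\zeta\vp)|\leq C\|X\|_{L^p(Z_\delta)}\,\Sigma_\delta^{1/p'}+C\int_{Z_\delta}(|X|+|f|)\,d\mu_h\to0 .
\]
Indeed, $\|X\|_{L^p(Z_\delta)}\to0$ if $p<\infty$, while $\Sigma_\delta\to0$ if $p=\infty$.
\end{proof}

\begin{prop}[Global smoothing]\label{prop:smoothing}
Let $(M^n,g,\E)$ be an asymptotically flat manifold with $C^0$ arbitrary ends. Suppose that $g\in W^{1,q}_{\loc}$ for some $n<q<\infty$ and that $R_g\geq0$. Then there is $C>0$ such that, for all small $\e>0$, there is a smooth complete metric $\tilde g$ on $M$ which is asymptotically flat on $\E$ and satisfies
\[
R(\tilde g)\geq0,\qquad\sup_M|\tilde g-g|_g\leq C\e,\qquad|m(M,\tilde g,\E)-m(M,g,\E)|\leq C\e .
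\]
\end{prop}

\begin{proof}
Take a locally finite open cover of $M$ consisting of $U_0=\{r>2\}$ and of precompact coordinate balls $U_1,U_2,\ldots$ disjoint from $\E_3$. Let $\{\chi_i\}_{i\geq0}$ be a subordinate partition of unity. For $i\geq1$, let $J_i$ denote convolution in the chart $U_i$ with a nonnegative mollifier of radius $\delta_i$. Put $g_0=g$ and
\[
g_i=g_{i-1}+\chi_i(J_ig-g),\qquad
T_i=\big(R_{g_i}-R_{g_{i-1}}\big)+\big(\chi_iR_g-J_i(\chi_iR_g)\big).
\]
We choose the radii one at a time. Suppose that $\delta_1,\ldots,\delta_{i-1}$ are fixed, and let $\delta_i\to0$. Then $g_i-g_{i-1}\to0$ uniformly and in $W^{1,q}$. By \eqref{eq:cont} and the convergence of mollifications in $W^{-1,q}$, we have $T_i\to0$ in $W^{-1,q}$. The support of $T_i$ stays in a fixed compact subset of $U_i$, and $w$ has a positive lower bound on $U_i$. Hence $T_i$ acts on $W$ and tends to $0$ in $W^*$. We fix $\delta_i$ so small that
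\[
\sup_M|g_i-g_{i-1}|_g\leq2^{-i}\e\quad\text{and}\quad\|T_i\|_{W^*}\leq2^{-i}\e .
\]

Define a metric $\gamma$ and a function $P$ by the locally finite sums
\[
\gamma=\chi_0g+\sum_{i\geq1}\chi_iJ_ig,\qquad
P\,d\mu_\gamma=\chi_0R_g+\sum_{i\geq1}J_i(\chi_iR_g).
\]
Both are smooth because $g$ is smooth on $U_0$, and $P\geq0$ because $R_g\geq0$. On each compact set we have $g_i=\gamma$ for large $i$. Thus $|\gamma-g|_g\leq\e$, and the sum $T=\sum_iT_i\in W^*$ telescopes:
\[
T=(R(\gamma)-P)\,d\mu_\gamma\ \text{ as distributions},\qquad\|T\|_{W^*}\leq\e .
\]
Since no $U_i$ with $i\geq1$ meets $\E_3$, Proposition \ref{prop:conf} applies to $\gamma$ and $T$ with $r_0=3$. It gives a weak solution of
\[
-a\Delta_\gamma u+R(\gamma)u=Pu,\qquad|u-1|\leq C\e .
\]
The coefficients of this equation are smooth, and hence so is $u$. The metric $\tilde g=u^{\frac4{n-2}}\gamma$ has scalar curvature $u^{-\frac4{n-2}}P\geq0$. It satisfies $|\tilde g-g|_g\leq C\e$ on all of $M$, so it is complete for small $\e$. Asymptotic flatness and the mass estimate are part of Proposition \ref{prop:conf}.
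\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a finite $q\in(n,p]$. We have $V_g\in L^p_{\loc}$ and $R(g)\geq0$ on $M-S$, so Lemma \ref{lem:remove} applied to \eqref{eq:dist} shows that $R_g\geq0$. The metric $\tilde g$ of Proposition \ref{prop:smoothing} has nonnegative mass by Theorem \ref{thm:smooth}. Hence $m(M,g,\E)\geq-C\e$, and we let $\e\to0$.
\end{proof}

\begin{rem}
The proof shows that (i) and (ii) can be replaced by the weaker hypothesis that $g\in W^{1,q}_{\loc}$ for some $q>n$ and $R_g\geq0$. In this range of exponents it thus covers the case of arbitrary ends left open in \cite[Remark 1.6]{LLS}. It does not cover the critical exponent $q=n$. The restriction $n\leq7$ comes only from Theorem \ref{thm:smooth}.
\end{rem}

\section{Rigidity in the case of zero mass}

In this section $g$ is as in Theorem \ref{thm:main}, $m(M,g,\E)=0$, and $q\in(n,p]$ is finite.

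\subsection{The Ricci tensor on the regular part}
We use the variation of Schoen-Yau \cite{SY}, with the conformal factor supplied by Proposition \ref{prop:conf}.

\begin{prop}\label{prop:ricci}
We have $\Ric(g)=0$ on $M-S$.
\end{prop}

\begin{proof}
Let $\xi$ be a smooth symmetric $2$-tensor with compact support in $M-S$, and choose $r_0\geq3$ so that $\E_{r_0}$ misses $\supp\xi$. For small $|t|$ put $g_t=g+t\xi$ and $f_t=R(g_t)-R(g)$, a smooth function supported in $\supp\xi$. The functional $T=f_t\,d\mu_{g_t}$ has norm $O(|t|)$ in $W^*$. Proposition \ref{prop:conf} therefore gives a weak solution of
\[
-a\Delta_{g_t}u_t+f_tu_t=0,\qquad|u_t-1|\leq C|t| .
\]
It is smooth on $M-S$, and it is $C^1$ on $M$ because $g_t$ is locally H\"older continuous \cite[Section 8.11]{GT}. On $M-S$ the metric $\tilde g_t=u_t^{\frac4{n-2}}g_t$ has scalar curvature $u_t^{-\frac4{n-2}}R(g)\geq0$. Hence Theorem \ref{thm:main} applies to $\tilde g_t$.

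For $s>r_0$, test \eqref{eq:weak} with a smooth function equal to $1$ outside $\E_s$ and to $0$ on $\E_{2s}$; such a function belongs to $H$. This shows that the outward flux of $a\nabla u_t$ through $\{r=s\}$ equals $\int_Mf_tu_t\,d\mu_{g_t}$. We also have
\[
f_t=t\big(\Div\Div\xi-\Delta\operatorname{tr}\xi-\langle\Ric(g),\xi\rangle\big)+O(t^2).
\]
So \eqref{eq:mass} gives
\[
\begin{split}
0\leq2(n-1)|\mathbb S^{n-1}|\,m(M,\tilde g_t,\E)&=-\int_Mf_tu_t\,d\mu_{g_t}\\
&=t\int_M\langle\Ric(g),\xi\rangle\,d\mu_g+O(t^2).
\end{split}
\]
Since $t$ may have either sign, the last integral vanishes for every $\xi$.
\end{proof}

\subsection{Removing the singular set}
As in \cite{ST,CLZ}, we finish with the regularity of Einstein metrics in harmonic coordinates \cite{DK}. These coordinates need not preserve Lipschitz regularity a priori. We therefore extend the equation across $S$ \emph{before} changing coordinates, and this is what allows $p=\infty$.

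\begin{proof}[Proof of Theorem \ref{thm:rigid}]
For vector fields $Y,Z\in W^{1,q}_{\loc}$ with $Z$ compactly supported, put
\[
Q(Y,Z)=\int_M\big(\Div Y\,\Div Z-\nabla_iY^j\,\nabla_jZ^i\big)\,d\mu_g,
\]
where the derivatives are those of $g$. Suppose first that $Y$ and $Z$ are smooth. If $\vp$ is Lipschitz with compact support in $M-S$, integration by parts and Proposition \ref{prop:ricci} give
\[
Q(Y,\vp Z)=\int_M\vp\,\Ric(Y,Z)\,d\mu_g=0 .
\]
Since $\nabla Y,\nabla Z\in L^p_{\loc}$, Lemma \ref{lem:remove} applies to $L(\vp)=\pm Q(Y,\vp Z)$. Hence $Q(Y,Z)=0$, and by approximation $Q$ vanishes identically.

Near each point there are $g$-harmonic coordinates $y^1,\ldots,y^n$ of class $W^{2,q}$. Indeed, after a linear change of coordinates and a rescaling, $g$ is as close as we wish to $g_{\mathrm{euc}}$ in $W^{1,q}(B_1)$. Then $\Delta_g:W^{2,q}\cap W^{1,q}_0\to L^q$ is a small perturbation of the Euclidean Laplacian. So the harmonic functions $y^i$ with boundary values $x^i$ are close to $x^i$ in $W^{2,q}\subset C^1$.

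Write $g^{ij}=\langle\nabla y^i,\nabla y^j\rangle\in W^{1,q}$. The identity
\[
Q(\nabla y^i,\vp\nabla y^j)+Q(\nabla y^j,\vp\nabla y^i)=0,\qquad\vp\in C_c^1(B_1),
\]
is the weak form of the Bochner formula
\begin{equation}\label{eq:bochner}
\Delta_g\,g^{ij}=2\langle\nabla^2y^i,\nabla^2y^j\rangle .
\end{equation}
In the coordinates $y$, the right hand side is quadratic in the Christoffel symbols and so lies in $L^{q/2}$, while $\Delta_g=g^{kl}\de_k\de_l$. For a cutoff function $\eta$, we can thus solve $\Delta_gG=\Delta_g(\eta g^{ij})$ on a ball containing $\supp\eta$, with $G\in W^{2,q/2}\cap W^{1,q/2}_0\subset W^{1,2}_0$ \cite[Theorem 9.15]{GT}. Uniqueness of weak solutions gives $G=\eta g^{ij}$, so $g^{ij}\in W^{2,q/2}_{\loc}$. As long as $q<2n$, the Sobolev embedding then improves $q$ to an exponent for which $\frac1n-\frac1q$ is twice as large. After finitely many repetitions the first derivatives of $g^{ij}$ are H\"older continuous, and Schauder theory applied to \eqref{eq:bochner} shows that $g^{ij}$ is smooth in the coordinates $y$.

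The transition maps between such charts have harmonic components, so they are smooth. These charts therefore define a smooth structure on $M$. It is $C^{1,\alpha}$-compatible with the original one for $\alpha=1-\frac nq$, and agrees with it on $M-S$. In the new structure $g$ is smooth and complete, and it is Ricci flat because $M-S$ is dense. The end $\E$ forces the asymptotic volume ratio to be at least $1$. By the equality case of the Bishop-Gromov theorem, there is an isometry $\Psi:(M,g)\to(\mathbb R^n,g_{\mathrm{euc}})$ which is smooth in the new structure. In the original structure, $\Psi$ is $C^{1,\alpha}_{\loc}$ on $M$ and smooth on $M-S$.
\end{proof}

\end{document}
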